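\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand*{\N}{\mathbf N}
\newcommand*{\Z}{\mathbf Z}
\newcommand*{\R}{\mathbf R}
\newcommand*{\ii}{\mathbf i}
\newcommand*{\vv}{\mathbf v}
\newcommand*{\T}{\mathscr T}
\newcommand*{\OO}{\mathscr O}
\newcommand*{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\conv}{Conv}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ina}{In}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MV}{MV}

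\begin{document}

\title[Cayley polytopes and interior polynomials]{Cayley polytopes, interior polynomials, and a lower bound theorem for mixed subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K\'alm\'an and Postnikov showed that the $h$-vector of the root polytope of a bipartite graph counts hypertrees by internal inactivity. We extend this to the Cayley polytope of an arbitrary family of polytopes. Its $h^*$-polynomial and the $h$-polynomials of its triangulations have non-negative activity expansions over the bases of a polymatroid. In particular, they are bounded below, coefficient by coefficient, by an interior polynomial. We determine when equality holds.

The bound is explained by an explicit space of determinants that embeds into the reduced face ring of every triangulation. For root polytopes the embedding is an isomorphism, and the duality theorem for hypergraphs becomes the invariance of determinants under transposition.
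\end{abstract}

\maketitle

\section{Introduction}

The main theorem of \cite{KP} identifies the interior polynomial \cite{K} of a connected hypergraph with the $h^*$-polynomial of the root polytope $Q_G$ of its bipartite graph, and with the $h$-polynomial of every triangulation of $Q_G$. A root polytope is the Cayley polytope of a family of coordinate simplices. In this paper we remove all assumptions on the members of the family.

Let $E$ be a linearly ordered set of size $n\ge1$, and let $P_e\subset\R^d$ ($e\in E$) be non-empty polytopes whose Minkowski sum is $d$-dimensional. Their \emph{Cayley polytope} is
\[Q=\conv\bigcup_{e\in E}\big(P_e\times\{\ii_e\}\big)\subset\R^d\oplus\R^E,\]
where the $\ii_e$ are the unit vectors of $\R^E$. The function $\mu(T)=\dim\sum_{e\in T}P_e$ defines a polymatroid on $E$. Let $B$ be its set of integer bases, $\bar\iota(f)$ the internal inactivity of $f\in B$, and
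\[I(x)=\sum_kI_kx^k=\sum_{f\in B}x^{\bar\iota(f)}\]
its interior polynomial (see Section \ref{sec:interior}).

By a \emph{triangulation} $\T$ of $Q$ we mean one whose vertices lie in the faces $P_e\times\{\ii_e\}$. It need not be regular or shellable, and it may use points other than the vertices of $Q$. These triangulations correspond to the fine mixed subdivisions of $\sum P_e$ \cite{HRS}. A maximal simplex has \emph{type} $f\in\N^E$ if it has $f_e+1$ vertices in $P_e\times\{\ii_e\}$ for each $e$. We put
\[h_\T(x)=\sum_{\tau\in\T}x^{|\tau|}(1-x)^{d+n-|\tau|},\]
where faces, including the empty one, are viewed as sets of vertices. (The convention of \cite{KP} lists the coefficients in the opposite order.) If the $P_e$ are lattice polytopes, then $h^*_Q$ and the normalized mixed volumes $\MV(f)$ are defined by
\[\sum_{s\ge0}\big|sQ\cap(\Z^d\oplus\Z^E)\big|x^s=\frac{h^*_Q(x)}{(1-x)^{d+n}},\qquad
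\vol\Big(\sum_et_eP_e\Big)=\sum_f\MV(f)\prod_e\frac{t_e^{f_e}}{f_e!}.\]

\begin{thm}\label{thm:main}
Suppose that either
\begin{enumerate}
\item $h=h_\T$ for a triangulation $\T$ of $Q$, and $m_f$ is the number of its maximal simplices of type $f$; or
\item the $P_e$ are lattice polytopes, $h=h^*_Q$, and $m_f=\MV(f)$.
\end{enumerate}
Then there are polynomials $g_f$ with non-negative integer coefficients so that
\begin{equation}\label{eq:main}
h(x)=\sum_{f\in B}x^{\bar\iota(f)}g_f(x),\qquad g_f(0)\ge1,\qquad g_f(1)=m_f.
\end{equation}
In particular, for every $k$ the coefficients of $h$ satisfy
\begin{equation}\label{eq:bounds}
h_k\ge I_k\qquad\text{and}\qquad\sum_{j\ge k}h_j\ge\sum_{\bar\iota(f)\ge k}m_f,
\end{equation}
and $h=I$ if and only if $m_f=1$ for all $f\in B$.
\end{thm}

For coordinate simplices all the mixed volumes in question equal $1$ \cite{P}, and we recover \cite[Theorem 1.1]{KP}. Here is another special case, in which no polymatroid is visible.

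\begin{cor}\label{cor:full}
If each of the $n$ polytopes $P_e\subset\R^d$ is $d$-dimensional, then in both cases of Theorem \ref{thm:main} we have $h_k\ge\binom dk\binom{n-1}k$ for all $k$. These bounds are attained simultaneously by the product of simplices $\Delta_d\times\Delta_{n-1}$.
\end{cor}

The two inequalities in \eqref{eq:bounds} have different sources. The second comes from a decomposition into half-open simplices. The first is harder and rests on an algebraic fact. Let $W_e$ be the linear space parallel to $P_e$, and regard
\[Z=\Big\{\,(z_e)\in\bigoplus_{e\in E}W_e\;\Big|\;\sum_ez_e=0\,\Big\}\]
as a space of $d\times n$ matrices. Let $\mathscr M_k\subset\R[Z]$ be the span of the $k\times k$ minors, as polynomial functions on $Z$, with $\mathscr M_0=\R$. The quotient $\overline R_\T$ of the face ring of $\T$ by its natural linear system of parameters has Hilbert series $h_\T$, and there is a natural homomorphism $\R[Z]\to\overline R_\T$ (see Section \ref{sec:main}).

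\begin{thm}\label{thm:minors}
For all $k$ we have $\dim\mathscr M_k=I_k$. For every triangulation $\T$ of $Q$, the map $\mathscr M_k\to\overline R_\T$ is injective.
\end{thm}

We also construct a basis of $\bigoplus\mathscr M_k$ with one determinant of degree $\bar\iota(f)$ for each $f\in B$. For root polytopes, Theorem \ref{thm:minors} lifts the numerical identity of \cite{KP} to a canonical isomorphism. It also describes every coefficient of $I$ in a way that is symmetric in the two color classes and does not mention $Q_G$ (Corollary \ref{cor:graph}). A description of this kind is asked for in \cite[Section 5]{KP}.

Several extensions of \cite{KP} are known. Those in \cite{BKP,CF} concern two-variable polymatroid invariants, \cite{KT} gives activity formulas for other polytopes built from graphs, and \cite{D} treats augmented root polytopes by counting supports. Closest to our setting is Brion's theorem on multiplicity-free varieties \cite{Br}, whose Hilbert polynomials are determined by a polymatroid; see \cite{CT,EL}. That is the algebro-geometric counterpart of the case $m_f\equiv1$. Our contribution is the case of arbitrary multiplicities, where $h$ is no longer determined by $\mu$. When the $P_e$ are segments and $\T$ has no new vertices, Theorem \ref{thm:minors} is the duality theorem of Dyn and Ron \cite{DR} from zonotopal algebra \cite{HR}. Lower bounds of a different kind, for the boundary faces of Minkowski sums, appear in \cite{A}.

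Section \ref{sec:interior} collects what we need about the interior polynomial, and Section \ref{sec:cayley} constructs the half-open decomposition. Section \ref{sec:prep} is about products of linear ideals in an exterior algebra. The two theorems are proved in Section \ref{sec:main}, which ends with their consequences.

\section{The interior polynomial}\label{sec:interior}

We write $M=\R^d$ and $W_T=\sum_{e\in T}W_e$, so that $\mu(T)=\dim W_T$ and $W_E=M$. Elements of $E$ are called \emph{colors}. For $b\in\N^E$ and $T\subset E$ let $b(T)=\sum_{e\in T}b_e$ and $|b|=b(E)$, and let $\ii_T$ be the indicator vector of $T$.

The vector $b$ is \emph{independent} if $b(T)\le\mu(T)$ for all $T$, and it is a \emph{base} if moreover $|b|=d$. We use two standard facts \cite{HH}. Every independent vector lies below a base. If $f,g\in B$ and $g_{e'}>f_{e'}$, then there is an $e$ with $f_e>g_e$ so that $f+\ii_{e'}-\ii_e\in B$.

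A set $T$ is \emph{tight} at $f\in B$ if $f(T)=\mu(T)$. For $e'\ne e$, the definitions give
\begin{equation}\label{eq:transfer}
f+\ii_{e'}-\ii_e\in B\iff\text{every tight set containing $e'$ contains $e$}.
\end{equation}
(If $f_e=0$, then $E\setminus\{e\}$ is tight.)

\begin{Def}[\cite{K}]
The color $e$ is \emph{internally inactive} for $f\in B$ if $f+\ii_{e'}-\ii_e\in B$ for some $e'<e$. We denote the set of such colors by $\ina(f)$ and its size by $\bar\iota(f)$.
\end{Def}

The next lemma is a form of the partition in \cite[Section 2.2]{KP}.

\begin{lemma}\label{lem:lex}
Let $b$ be independent. A base $f\ge b$ agrees with $b$ on $\ina(f)$ if and only if it is the lexicographically largest base above $b$. Consequently
\begin{equation}\label{eq:I}
I(x)=\sum_{b\text{ independent}}x^{|\supp b|}(1-x)^{d-|b|}.
\end{equation}
\end{lemma}

\begin{proof}
If $f_e>b_e$ for some $e\in\ina(f)$, then some $f+\ii_{e'}-\ii_e$ is a larger base above $b$. Conversely, let $g\ge b$ be a larger base and let $e'$ be the first color where $f$ and $g$ differ. The exchange property provides $e$ with $f_e>g_e\ge b_e$ and $f+\ii_{e'}-\ii_e\in B$. Necessarily $e>e'$, so $e\in\ina(f)$.

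Now group the terms of \eqref{eq:I} according to $f$. In the group of $f$, an inactive color has $b_e=f_e\ge1$ and contributes the factor $x$. Any other color contributes $(1-x)^{f_e}+x\sum_{j=1}^{f_e}(1-x)^{f_e-j}=1$.
\end{proof}

\section{The Cayley polytope}\label{sec:cayley}

\subsection{Types}
After translating each $P_e$ we may assume that it has a vertex at the origin, so that $P_e\subset W_e$. Fix a triangulation $\T$, and say that the points of $P_e\times\{\ii_e\}$ have color $e$. The vertices of a maximal simplex $\sigma$ form a basis of $M\oplus\R^E$. Slicing the cones over the simplices at a fixed value of the $\R^E$-coordinate gives
\begin{equation}\label{eq:MV}
\MV(f)=\sum_{\sigma\text{ of type }f}|\det\sigma|.
\end{equation}
By Minkowski's criterion \cite[Theorem 5.1.8]{Sch}, $\MV(f)>0$ if and only if $f\in B$. Hence the types that occur are exactly the bases, and $m_f\ge1$ in both cases of Theorem \ref{thm:main}.

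To each maximal simplex $\sigma$ we attach a directed graph on $E$. It has an arc $e'\to e$, for $e'\ne e$, if the expansion in the basis $\sigma$ of some vertex of $Q$ of color $e'$ involves a vertex of color $e$. We then list the colors as $e_1,\ldots,e_n$ by the following rule. If an unlisted color receives an arc from a listed one, then the smallest such color comes next. Otherwise the smallest unlisted color comes next, and we call it a \emph{root}. The result is the \emph{search order} of $\sigma$.

\begin{lemma}\label{lem:roots}
If $\sigma$ has type $f$, then no element of $\ina(f)$ is a root.
\end{lemma}

\begin{proof}
Let $e$ be a root and $T$ the set of colors listed before it. No arc leaves $T$. Hence the $f(T)+|T|$ vertices of $\sigma$ with colors in $T$ span $W_T\oplus\R^T$, that is, $T$ is tight. As $T$ contains every $e'<e$ but not $e$, the claim follows from \eqref{eq:transfer}.
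\end{proof}

\subsection{A half-open decomposition}
One usually makes simplices half-open by pushing in one generic direction \cite{KV}. We let the direction depend on the simplex. This is suggested by the iterative construction in the proof of \cite[Theorem 5.1]{KP}.

Fix an order on the vertices of each $P_e$. Given a sequence $e_1,\ldots,e_i$ of distinct colors, list the vertices of $Q$ of color $e_1$, then those of color $e_2$, and so on, as $\mathbf q_1,\mathbf q_2,\ldots$, and put $\mathbf u_i=\sum_j\varepsilon^j\mathbf q_j$. Statements about $\mathbf u_i$ are meant for all sufficiently small $\varepsilon>0$.

Let $\mathbf u_\sigma$ be the vector $\mathbf u_n$ for the search order of $\sigma$. Its coordinates in the basis $\sigma$ are non-zero, since the vertices of $Q$ span the space. Let $\nu(\sigma)\subset\sigma$ be the set of vertices with a negative coordinate, and put
\begin{align*}
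C_\sigma&=\{\,\mathbf y\mid\mathbf y+\mathbf u_\sigma\in\cone\sigma\,\}\\
&=\Big\{\,\sum_{\vv\in\sigma}c_\vv\vv\;\Big|\;c_\vv\ge0\text{ for all $\vv$, and }c_\vv>0\text{ for }\vv\in\nu(\sigma)\,\Big\}.
\end{align*}

\begin{lemma}\label{lem:halfopen}
The sets $C_\sigma$ partition $\cone Q$. If $\sigma$ has type $f$, then $\nu(\sigma)$ contains a vertex of each color in $\ina(f)$.
\end{lemma}

\begin{proof}
Given $\mathbf y\in\cone Q$, we construct a sequence of colors, starting with $e_1=\min E$. Once $e_1,\ldots,e_i$ are known, $\mathbf y+\mathbf u_i$ lies in the relative interior of the cone over a face $\tau_i\in\T$ that does not depend on $\varepsilon$. The span of $\tau_i$ contains each coefficient of the polynomial $\mathbf y+\mathbf u_i$, hence all vertices of $Q$ of colors $e_1,\ldots,e_i$. So the arcs leaving these colors are the same for all maximal simplices containing $\tau_i$. We use these arcs and the rule above to choose $e_{i+1}$.

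Observe that if $\mathbf y+\mathbf u_n\in\cone\sigma$ for some ordering of the colors, then the truncations $\mathbf y+\mathbf u_i$ lie in $\cone\sigma$ too. Indeed, the sign of each coordinate is that of its lowest order term.

The face $\tau_n$ is maximal, and by the observation it contains every $\tau_i$. Hence its search order is $e_1,\ldots,e_n$, and $\mathbf y\in C_{\tau_n}$. Conversely, suppose that $\mathbf y\in C_\sigma$. If the search order of $\sigma$ starts with $e_1,\ldots,e_i$, then $\tau_i\subset\sigma$ by the observation, so the next color is $e_{i+1}$. By induction $\sigma=\tau_n$.

Finally, let $e\in\ina(f)$. By Lemma \ref{lem:roots}, the first $\mathbf q_j$ whose expansion involves color $e$ has a color other than $e$. Its coordinates at the vertices of color $e$ therefore sum to zero, and one of them is negative. That vertex belongs to $\nu(\sigma)$.
\end{proof}

\begin{prop}\label{pro:weak}
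Theorem \ref{thm:main} holds with the condition $g_f(0)\ge1$ omitted from \eqref{eq:main}; in particular, the second inequality of \eqref{eq:bounds} holds. Moreover, if $\T$ has lattice vertices, then $h^*_Q\ge h_\T$ coefficientwise.
\end{prop}

\begin{proof}
By Lemma \ref{lem:halfopen}, the intervals $[\nu(\sigma),\sigma]$ partition $\T$. Thus $h_\T(x)=\sum_\sigma x^{|\nu(\sigma)|}$, and $|\nu(\sigma)|\ge\bar\iota(f)$ if $\sigma$ has type $f$.

In the lattice case, take any $\T$ with lattice vertices. Let $\Pi_\sigma$ be the set of lattice points $\sum c_\vv\vv$ with $c_\vv\in(0,1]$ for $\vv\in\nu(\sigma)$ and $c_\vv\in[0,1)$ otherwise. Each lattice point of $C_\sigma$ is uniquely the sum of a point of $\Pi_\sigma$ and an $\N$-linear combination of $\sigma$. Hence $h^*_Q$ counts the points of all the $\Pi_\sigma$ by the sum of their $\R^E$-coordinates.

If $\sigma$ has type $f$ and $e\in\ina(f)$, then the $e$-coordinate of each point of $\Pi_\sigma$ is a positive integer. Together with $|\Pi_\sigma|=|\det\sigma|$ and \eqref{eq:MV}, this gives the expansion. The points $\sum_{\vv\in\nu(\sigma)}\vv\in\Pi_\sigma$ alone contribute $h_\T$.
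\end{proof}

\begin{ex}\label{ex:octa}
Let $P_1$ be a unimodular triangle with vertices $u_0,u_1,u_2$, and let $P_2=-P_1$. The bases $(2,0),(1,1),(0,2)$ have inactivities $0,1,1$ and mixed volumes $1,2,1$. The octahedron $Q$ has $h^*_Q=1+2x+x^2$, so in \eqref{eq:main} we must take $g_{(1,1)}=1+x$. Thus the $g_f$ cannot in general be constants.

The simplex of type $(0,2)$ has a single vertex $(u_i,\ii_1)$ of the first color. The relations $(u_j,\ii_1)=(u_i,\ii_1)+(-u_i,\ii_2)-(-u_j,\ii_2)$ show that $|\nu(\sigma)|=2$ for this simplex. So the condition $g_f(0)\ge1$ does not follow from the decomposition itself.
\end{ex}

\section{Preparatory results}\label{sec:prep}

Choose a generic basis $w_{e,1},w_{e,2},\ldots$ in each $W_e$. By Rado's theorem, a selection of $b_e$ vectors from the $e$'th basis, for each $e$, is linearly independent if and only if $b$ is independent.

For the sake of induction we allow more general data in the next three lemmas. An \emph{arrangement} $(M,E)$ is a vector space $M$ with a finite list $w_{e,1},w_{e,2},\ldots$ of vectors for each $e\in E$, so that
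\begin{equation}\label{eq:generic}
\begin{gathered}
\text{the linear independence of a selection from the lists depends}\\
\text{only on the number of vectors taken from each list.}
\end{gathered}
\end{equation}
We let $W_e$ be the span of the $e$'th list, and we do not assume that $W_E=M$. We call $b\in\N^E$ independent if the vectors $w_{e,j}$ with $j\le b_e$ exist and are linearly independent, and then $F_b$ denotes their span. The remaining vectors form an arrangement in $M/F_b$. Deleting colors also preserves \eqref{eq:generic}.

\subsection{Products of linear ideals}
Let $\Lambda=\ext M$. For $a\in\N^E$ consider the ideal
\[J_a=\prod_{e\in E}(W_e\Lambda)^{a_e}\subset\Lambda,\]
and let $J_a^p$ be its part of degree $p$. Such ideals were studied by Gandini \cite{G}. Our first lemma is an exterior analogue of the linear quotients of Conca and Tsakiris \cite{CT}.

A \emph{selection} $A=(A_e)$ consists of a set $A_e$ of positions in each list. Its \emph{size} is the vector $(|A_e|)$, its \emph{top} is $\overline A=(\max A_e)$ with $\max\varnothing=0$, and its \emph{weight} is $\wt A=\sum_e\sum_{j\in A_e}j$. Let $w_A\in\Lambda$ be the product of the selected vectors. We call $A$ \emph{admissible} if $\overline A$ is independent. For each independent $b$, let $\Omega_b\subset\Lambda$ be a homogeneous lift of a basis of $\ext(M/F_b)$.

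\begin{lemma}\label{lem:basis}
\begin{enumerate}
\item The products $w_A\beta$, where $A$ is admissible of size $a$ and $\beta\in\Omega_{\overline A}$, form a basis of $J_a$.
\item For any selection $A$ of size $a$, the ideal $w_A\Lambda$ lies in the span of the basis elements $w_{A'}\beta$ with $A'=A$ or $\wt A'<\wt A$. If $A$ is admissible, then the latter elements suffice for $w_AF_{\overline A}\Lambda$.
\item If $a_e\ge1$ and $w=w_{e,1}\ne0$, then $J_a\cap w\Lambda=wJ_{a-\ii_e}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the spanning statement (2) by induction on the weight. Put $b=\overline A$. If $j\le b_e$, then $w_Aw_{e,j}$ is zero or lies in $w_{A'}\Lambda$, where $A'$ is the lighter selection in which $j$ replaces $b_e$. This settles the admissible case.

If $b$ is dependent, choose a minimal dependent $c\le b$. By \eqref{eq:generic}, the vectors $w_{e,j}$ with $b_e-c_e<j\le b_e$ form a circuit. Grouping its relation by color gives $\sum_{e\in\supp c}u_e=0$, where $u_e$ is a non-zero multiple of $w_{e,b_e}$ plus a combination of earlier vectors of color $e$. The product of the $u_e$ is then zero. Multiplying it by the factors of $w_A$ other than these $w_{e,b_e}$, we express $w_A$ through lighter selections of the same size. This proves (2).

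For linear independence we use induction on $\dim M$. We may assume that some $a_e\ge1$ and that an admissible selection exists, so that $w=w_{e,1}\ne0$. Modulo $w$, the products with $1\notin A_e$ become products of the same kind for the arrangement in $M/\R w$ and the size $a$. Hence they are independent modulo $w\Lambda$. The products with $1\in A_e$ have the form $\pm w\eta$, where the $\eta$ become products of the same kind for $M/\R w$ and the size $a-\ii_e$. Since the annihilator of $w$ is $w\Lambda$, these are independent as well. This proves (1) and (3).
\end{proof}

\subsection{Two complexes}
For $a\in\N^E$ with support $T$, define the chain complex
\[L^p_a=\bigoplus_{S\subset E\setminus T}J^p_{a+\ii_S}.\]
The summand of $S$ has homological degree $|S|$, and the differential is the alternating sum of the inclusions $J_{a+\ii_S}\subset J_{a+\ii_{S\setminus\{e\}}}$. We write $L^p(M,E)$ for $L^p_0$.

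\begin{lemma}\label{lem:filter}
The complex $L^p_a$ has a filtration whose factors have the form $L^{p-|a|}(M/F_b,E\setminus T)$, where $b\ge a$ is independent with support $T$.
\end{lemma}

\begin{proof}
Filter $J_a$ by weight. By Lemma \ref{lem:basis}, the associated graded space is $\bigoplus_A\ext(M/F_{\overline A})$, summed over the admissible $A$ of size $a$. The class of $w_A\eta$ is the image of $\eta$ in the summand of $A$.

Give $J_{a+\ii_S}=J_aJ_{\ii_S}$ the induced filtration. Its associated graded space contains $\bigoplus_AJ_{\ii_S}(M/F_{\overline A})$. An admissible selection of size $a+\ii_S$ is the same as an admissible $A$ of size $a$ together with an admissible selection of size $\ii_S$ in $M/F_{\overline A}$. By Lemma \ref{lem:basis}(1) the two spaces thus have equal dimension, so they coincide. These identifications respect the inclusions.
\end{proof}

\begin{lemma}\label{lem:acyclic}
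We have $H_s(L^p(M,E))=0$ for $s<p-\codim W_E$.
\end{lemma}

\begin{proof}
We use induction on $|E|+\dim M$. If $E=\varnothing$, then the complex is $\ext^pM$ in degree $0$ and the claim is clear. Otherwise pick $e\in E$ and let $E'=E\setminus\{e\}$.

Suppose that $W_e\subset W_{E'}$. The quotient of $L^p(M,E)$ by $L^p(M,E')$ is $L^p_{\ii_e}$ with its degrees raised by one. By Lemma \ref{lem:filter}, $L^p_{\ii_e}$ is filtered by complexes $L^{p-1}(M/F_b,E')$. The relevant codimension is the same in all these arrangements, so the induction hypothesis applies.

Suppose that $W_e\not\subset W_{E'}$. Then $w=w_{e,1}\notin W_{E'}$ by \eqref{eq:generic}. For $S\subset E'$ we have $J_{\ii_S}\cap w\Lambda=wJ_{\ii_S}$, as one sees by choosing a complement of $\R w$ that contains $W_{E'}$. By Lemma \ref{lem:basis}(3) we also have $J_{\ii_S+\ii_e}\cap w\Lambda=wJ_{\ii_S}$. So the kernel of the surjection $L^p(M,E)\to L^p(M/\R w,E)$ is the mapping cone of an identity map, hence acyclic. The codimension is again unchanged.
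\end{proof}

We now return to our original arrangement, in which $W_E=M$. The complex $L^k=L^k(M,E)$ vanishes above degree $k$, so it has homology in degree $k$ only. We compute its Euler characteristic from Lemma \ref{lem:basis}(1) and compare with \eqref{eq:I} to get
\begin{equation}\label{eq:euler}
\dim H_k(L^k)=\sum_{b\text{ independent}}(-1)^{k-|\supp b|}\binom{d-|b|}{k-|\supp b|}=I_k.
\end{equation}

Identify $\ext^dM$ with $\R$, and let $N^q_a$ be the quotient of $\ext^qM$ that is dual to $J_a^{d-q}$ under the wedge product. There are projections $N_a^q\to N^q_{a+\ii_e}$, and multiplication by $z_e\in W_e$ defines a map $N^q_{a+\ii_e}\to N^{q+1}_a$. If we write $z_S=\bigwedge_{e\in S}z_e$, then $z_S\wedge\alpha$ is well defined for $\alpha\in N^q_{\ii_S}$. The next complex is a variant of that of Eagon and Northcott.

\begin{lemma}\label{lem:resolution}
Let $O$ be a local $\R$-algebra, and let $z_e\in W_e\otimes O$ $(e\in S)$ be linearly independent over the residue field. Then the sequence
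\[\cdots\to\bigoplus_{|c|=2}N^{q-2}_{\ii_S+c}\otimes O\to\bigoplus_{|c|=1}N^{q-1}_{\ii_S+c}\otimes O\to N^q_{\ii_S}\otimes O\xrightarrow{z_S\wedge}z_S\wedge(\ext^qM\otimes O)\to0\]
is exact. Here $c\in\N^S$, and the summand of $c$ maps to that of $c-\ii_e$ by $z_e\wedge$.
\end{lemma}

\begin{proof}
The $z_e$ extend to a basis of $M\otimes O$. So the last module is free, and the annihilator of $z_S$ is generated by the $z_e$. This gives exactness at the last two terms.

For the other terms it suffices to work over the polynomial ring $\R[y]$, with $z_e=\sum_jy_{e,j}w_{e,j}$. Indeed, our data come from a homomorphism $\R[y]\to O$. After localizing at the preimage of the maximal ideal, we obtain a bounded exact sequence of free modules, and it remains exact over $O$.

Let $[A,\beta]$ denote the basis dual to that of Lemma \ref{lem:basis}. Up to a sign depending only on the degree, $y_{e,j}[A,\beta]$ occurs in the differential of $[A',\beta']$ with the coefficient of $w_{A'}\beta'$ in $w_{e,j}w_A\beta$. This is zero if $j\in A_e$. Otherwise let $A^+$ be the result of adding $j$ to $A_e$.
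\begin{itemize}
\item If $j<\max A_e$, then $w_{e,j}w_A\beta=\pm w_{A^+}\beta$ is, up to sign, a basis element.
\item If $j>\max A_e$, then by Lemma \ref{lem:basis}(2) a non-zero coefficient requires either $\wt A'<\wt A+j$ or $A'=A^+$. In the latter case $|\overline A|<|\overline{A'}|$.
\end{itemize}
Give $y_{e,j}$ the weight $j$. To the product of a monomial $m$ and $[A,\beta]$ assign the pair $(\wt m+\wt A,\,-|\overline A|)$, and order pairs lexicographically. Terms of the first kind preserve the pair and terms of the second kind increase it.

The associated graded complex is therefore a direct sum, over $b=\overline A$ and $\beta$, of Koszul complexes on the variables $y_{e,j}$ with $j<b_e$. These are exact in positive degrees. The filtration is finite once we fix the sum of the homological and polynomial degrees, so our complex is exact in positive degrees too.
\end{proof}

\section{The main result}\label{sec:main}

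\subsection{The face ring}
Let $R$ be the Stanley--Reisner ring of $\T$ over $\R$, with a variable $\xi_\vv$ for each vertex. It is $\N^E$-graded by color. Writing the vertices of color $e$ as $\vv=(v,\ii_e)$, we put
\[\theta_e=\sum_{\vv\text{ of color }e}\xi_\vv,\qquad z_e=\sum_{\vv\text{ of color }e}v\otimes\xi_\vv\in W_e\otimes R,\qquad z=\sum_ez_e.\]
We use the following facts from \cite[Chapters II and III]{St}. The face ring of a triangulated ball is Cohen--Macaulay. As the vertices of each maximal simplex form a basis, the $\theta_e$ and the $d$ coordinates of $z$ form a linear system of parameters. Hence they form a regular sequence, and the quotient $\overline R_\T$ of $R$ by them has Hilbert series $h_\T$. Since $z=0$ over $\overline R_\T$, the $z_e$ define the homomorphism $\R[Z]\to\overline R_\T$ of Theorem \ref{thm:minors}.

The ring $R$ defines a non-empty subscheme $X$ of a product of $n$ projective spaces, with line bundles $\OO_X(a)$ for $a\in\Z^E$. For $S\subset E$ let $D_S\subset X$ be the zero scheme of the $\theta_e$, $e\in S$. The Koszul complex of these sections resolves $\OO_{D_S}$. Moreover,
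\begin{equation}\label{eq:indep}
\text{the $z_e$, $e\in S$, are linearly independent at each point of $D_S$.}
\end{equation}
Indeed, the vertices with $\xi_\vv\ne0$ at the point form a face of $\T$ that contains every color. A relation among the $z_e$, together with the equations $\theta_e=0$, would give a relation among the vertices of this face.

We need a face ring version of the vanishing theorem of Batyrev and Borisov \cite{BB}.

\begin{lemma}\label{lem:vanish}
If $a\in\N^E$ has support $T$, then $H^i(X,\OO_X(-a))=0$ for $i<\mu(T)$.
\end{lemma}

\begin{proof}
Let $\mathfrak m_U$ be the ideal generated by the variables with colors in $U$. Let $\widetilde C_e$ be the extended \v Cech complex of $R$ on the variables of color $e$. The ordinary \v Cech complex is quasi-isomorphic to the cone of $\widetilde C_e\to R$, and the degree $-a$ part of the tensor product of these cones computes $H^*(X,\OO_X(-a))$. This product has a filtration with factors $(\bigotimes_{e\in U}\widetilde C_e)[\,|U|\,]$ for $U\subset E$. So it suffices to show that the local cohomology group $H^{i+|U|}_{\mathfrak m_U}(R)_{-a}$ is zero for each $U$ and each $i<\mu(T)$.

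If $T\not\subset U$, then this is clear, since no variable with a color outside $U$ is inverted. If $T\subset U$, then $-a$ is zero outside $U$. We may thus replace $R$ by the face ring of the subcomplex induced on the colors in $U$. That subcomplex triangulates a face of $Q$ of dimension $\mu(U)+|U|-1$. Its face ring is Cohen--Macaulay, so the group vanishes unless $i=\mu(U)\ge\mu(T)$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:minors}]
We may assume that $0\le k\le d$. Put $q=d-k$ and $R'=R/(\theta_e\mid e\in E)$, and consider the cochain complexes
\[C=\bigoplus_{S\subset E}N^q_{\ii_S}\qquad\text{and}\qquad K=\bigoplus_{a\in\N^E}\ext^{q+|a|}M\otimes R'_a,\]
graded by $|S|$ and $|a|$. The first is the dual of $L^k$, so $\dim H^k(C)=I_k$ by \eqref{eq:euler}. The second has differential $z\wedge$, and $H^k(K)$ is the degree $k$ part of $\overline R_\T$.

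Since $z\wedge z_S=\sum_{e\notin S}z_e\wedge z_S$, the formula $\alpha\mapsto z_S\wedge\alpha$ defines a chain map $C\to K$. The same identity shows that the induced map factors as
\[H^k(C)\to\mathscr M_k\to\overline R_\T.\]
The first arrow is onto, because the functions $z_S\wedge\alpha$ with $|S|=k$ span $\mathscr M_k$. Both assertions will follow once we show that $H^k(C)\to H^k(K)$ is injective.

Let $\mathscr K$ be the complex of sheaves on $X$ obtained from $K$ by replacing $R'_a$ with $\OO_{D_{\supp a}}(a)$. There is a natural chain map $K\to\Gamma(X,\mathscr K)$. So it is enough to prove that the map $H^k(C)\to\mathbb H^k(X,\mathscr K)$ into hypercohomology is injective. We do this by resolving $\mathscr K$ with trivial and negative line bundles.

\smallskip
\emph{The resolution.} Let
\[\mathscr G=\bigoplus_{S\subset E}\ \bigoplus_{c\in\N^S}\ \bigoplus_{U\subset S}N^{q-|c|}_{\ii_S+c}\otimes\OO_X(-c-\ii_U),\]
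where the summand $(S,c,U)$ has cohomological degree $|S|-|c|-|U|$. We regard $\mathscr G$ as the total complex of three commuting differentials:
\begin{itemize}
\item the first adds a color to $S$, by the signed projections as in $C$;
\item the second lowers $c$, as in Lemma \ref{lem:resolution};
\item the third is the Koszul differential of the $\theta_e$, which removes a color from $U$.
\end{itemize}
The summands $(S,0,\varnothing)$ form the subcomplex $C\otimes\OO_X$. Define $\psi\colon\mathscr G\to\mathscr K$ to be $z_S\wedge$ on these summands and zero on the others. This is a chain map, since for $e\in S$ we have $z_S\wedge z_e=0$ and $\theta_e|_{D_S}=0$.

We claim that $\psi$ is a quasi-isomorphism. Filter $\mathscr G$ by $|S|$ and $\mathscr K$ by $|\supp a|$, and consider the graded pieces that belong to a fixed $S$.

The piece of $\mathscr G$ is the tensor product of the Koszul resolution of $\OO_{D_S}$ with a complex of vector bundles. By \eqref{eq:indep}, Lemma \ref{lem:resolution} applies to the latter at each point of $D_S$. So the only cohomology sheaf of this piece is $z_S\wedge(\ext^qM\otimes\OO_{D_S})$, in degree $|S|$.

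For the piece of $\mathscr K$, work locally on $D_S$ and extend the $z_e$, $e\in S$, to a basis. The piece is then a homogeneous component of a tensor product. One factor is the exterior algebra on the remaining basis vectors. The others are the complexes
\[\ext[z_e]\xrightarrow{z_e}\ext[z_e]\xrightarrow{z_e}\cdots,\qquad e\in S,\]
with terms indexed by $a_e=1,2,\ldots$. The cohomology of each is generated by $z_e$ in the first term. We thus obtain the same sheaf as before, and $\psi$ induces the identity on it. This proves the claim.

\smallskip
\emph{The negative part.} Filter $\mathscr G/(C\otimes\OO_X)$ by $|c|+|U|$. The associated graded complex splits according to $(c,U)\ne(0,\varnothing)$. Fix such a pair and put $T=\supp c\cup U$. The corresponding complex is isomorphic to
\begin{equation}\label{eq:piece}
\big(L^{k+|c|}_{\ii_T+c}\big)^*\otimes\OO_X(-c-\ii_U),
\end{equation}
where the dual of the term of degree $s$ sits in degree $s+|T|-|c|-|U|$.

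By Lemma \ref{lem:filter}, $L^{k+|c|}_{\ii_T+c}$ is filtered by complexes $L^{k-|T|}(M/F_b,E\setminus T)$ with $F_b\subset W_T$ and $|b|\ge|T|+|c|$. As $W_T+W_{E\setminus T}=M$, the image of $W_{E\setminus T}$ in $M/F_b$ has codimension at most $\mu(T)-|b|$. By Lemma \ref{lem:acyclic}, homology occurs only for
\[s\ge k-|T|-\mu(T)+|b|\ge k-\mu(T)+|c|.\]
Since $|U|\le|T|$, the first factor of \eqref{eq:piece} has cohomology only in degrees at least $k-\mu(T)$. By Lemma \ref{lem:vanish}, the second factor has cohomology only in degrees at least $\mu(T)$. Hence \eqref{eq:piece} has no hypercohomology below degree $k$.

It follows that $\mathbb H^{k-1}(X,\mathscr G/(C\otimes\OO_X))=0$. So the map
\[\mathbb H^k(X,C\otimes\OO_X)\to\mathbb H^k(X,\mathscr G)\cong\mathbb H^k(X,\mathscr K)\]
is injective. Its source contains $H^k(C)\otimes H^0(X,\OO_X)$, which contains $H^k(C)$ because $X$ is non-empty. This completes the proof.
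\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:minors} gives $h_k\ge I_k$ in case (1), and by Proposition \ref{pro:weak} the same follows in case (2).

Let $\mathscr E$ be the multiset that contains each $k$ exactly $h_k$ times. Let $\mathscr F$ be the multiset in which each $f\in B$ contributes $m_f$ copies of $\bar\iota(f)$. By Proposition \ref{pro:weak} these have the same size, and for every $k$, the multiset $\mathscr E$ has at least as many elements $\ge k$ as $\mathscr F$.

As $h_k\ge I_k$ and $m_f\ge1$, we may remove one copy of $\bar\iota(f)$ for each $f\in B$ from both multisets. The two properties persist. Now match the remaining elements in decreasing order. This assigns to each $f$ a collection of $m_f-1$ exponents $j\ge\bar\iota(f)$, and we let $g_f=1+\sum_jx^{j-\bar\iota(f)}$. This proves \eqref{eq:main}, which implies the other statements.
\end{proof}

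\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{cor:full}]
Here $B$ consists of all $f\in\N^E$ with $|f|=d$, and $\ina(f)=\supp f\setminus\{\min E\}$. Hence $I_k=\binom{n-1}k\binom dk$. If each $P_e$ is the unit simplex, then every $\MV(f)$ is $1$.
\end{proof}

The activities can be seen in Theorem \ref{thm:minors} as well. For $f\in B$ and $S=\ina(f)$, define a polynomial of degree $\bar\iota(f)$ on $\bigoplus W_e$ by
\[\Phi_f=\det\big(w_{e,j}\ (e\notin S,\ j\le f_e),\quad w_{e,j}\ (e\in S,\ j<f_e),\quad z_e\ (e\in S)\big).\]

\begin{prop}\label{pro:basis}
The $\Phi_f$ with $\bar\iota(f)=k$ form a basis of $\mathscr M_k$. Hence the $\Phi_f$, $f\in B$, are linearly independent in $\overline R_\T$ for every $\T$. They form a basis of $\overline R_\T$ if and only if no two maximal simplices have the same type.
\end{prop}

\begin{proof}
Fix a generic $u\in M$. For $g\in B$ let $z^g$ be the unique point of $\bigoplus W_e$ with $\sum_ez_e^g=u$ and with $z^g_e$ in the span of the $w_{e,j}$, $j\le g_e$. By genericity $\Phi_f(z^f)\ne0$. If $\Phi_f(z^g)\ne0$, then $g_e\ge f_e$ for all $e\in\ina(f)$. In that case $g$ is lexicographically at most $f$, by Lemma \ref{lem:lex} applied to the vector that agrees with $f$ on $\ina(f)$ and vanishes elsewhere. So the matrix $(\Phi_f(z^g))$ is triangular and invertible.

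The $z^g$ all lie in one coset $z^0+Z$. Hence the functions $\Phi_f(z^0+\,\cdot\,)$ are linearly independent on $Z$. By multilinearity, each is $\Phi_f$ plus a combination of smaller minors. By Theorem \ref{thm:minors} and a dimension count, those with $\bar\iota(f)\le k$ form a basis of $\mathscr M_0\oplus\cdots\oplus\mathscr M_k$. Projecting to $\mathscr M_k$ proves the first claim. The rest follows since $\dim\overline R_\T$ is the number of maximal simplices.
\end{proof}

\begin{cor}\label{cor:graph}
Let $G$ be a connected bipartite graph with color classes $E$ and $V$. Let $Z_G$ be the space of real $V\times E$ matrices that are supported on the edges of $G$ and have all row and column sums zero. Then the following numbers agree:
\begin{enumerate}
\item the coefficient of $x^k$ in the interior polynomial of either hypergraph induced by $G$;
\item the coefficient of $x^k$ in $h^*_{Q_G}$;
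\item the dimension of the span of the $k\times k$ minors on $Z_G$.
\end{enumerate}
For every triangulation $\T$ of $Q_G$ without new vertices, the span of all minors maps isomorphically onto $\overline R_\T$.
\end{cor}

\begin{proof}
Let $P_e$ be the convex hull of the unit vectors of the neighbors of $e$, translated by a lattice vector into the hyperplane $M\subset\R^V$ of coordinate sum zero. Then $Q$ is lattice equivalent to $Q_G$, we have $Z=Z_G$, and $B$ is the set of hypertrees \cite[Theorem 3.4]{K}. Postnikov's volume formula \cite[Theorem 9.3]{P} says that $\MV(f)=1$ for each hypertree $f$. By \eqref{eq:MV}, each type then occurs once in $\T$. Now apply Theorems \ref{thm:main} and \ref{thm:minors}, and note that (3) is unchanged by transposition.
\end{proof}

Our last corollary extends \cite[Theorem 5.1]{KP} to all Cayley polytopes.

\begin{cor}
Every triangulation of $Q$ has at least $\sum_{f\in B}m_f\binom{\bar\iota(f)}l$ interior faces of codimension $l$. Equality holds if all $m_f$ equal $1$.
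\end{cor}

\begin{proof}
For a triangulated ball, the number of such faces is the coefficient of $y^l$ in $h_\T(1+y)$; this is the reciprocity theorem of \cite[Section II.7]{St}. Substitute $x=1+y$ in \eqref{eq:main}.
\end{proof}

\begin{rmk}
The bound $h_\T\ge I$ is attained for the polymatroid of every connected hypergraph. It is also attained for every matroid representable over $\R$: take segments $P_e$ and a triangulation without new vertices, so that $m_f=1$ by \eqref{eq:MV}. We do not know whether it is attained for every polymatroid representable over $\R$.
\end{rmk}

\end{document}
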